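\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem*{thrma}{Theorem A}
\newtheorem*{thrmb}{Theorem B}
\newtheorem*{thrmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{ex}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sh}{\varepsilon}
\DeclareMathOperator{\Eff}{\overline{Eff}}
\DeclareMathOperator{\Mov}{\overline{Mov}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
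\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{An effective Seshadri criterion for curve classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fulger proved that a movable curve class lies in the interior of the movable cone exactly when its Seshadri constants are bounded away from zero. We make this quantitative. On an $n$-dimensional projective variety of degree $d$, with arbitrary singularities and in any characteristic, a movable class of degree one whose Seshadri constants are at least $\sh$ stays movable after subtracting $\sh^{n+1}/(ed)$ times the class of a linear curve section. The exponent $n+1$ is optimal in every dimension $n\geq 2$. We also extend the description of the vanishing locus of the Seshadri constants to singular varieties, and bound its degree with the optimal exponent.
\end{abstract}

\maketitle

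\section{Introduction}

Fix an algebraically closed field, a projective variety $X$ of dimension $n\geq 2$ over it, and a very ample divisor $H$ on $X$. Put $d:=(H^n)$. All degrees are taken with respect to $H$. Fulger \cite{Ful21}, and independently McCleerey and Xiao \cite{MX17}, attached to a class $C$ in the movable cone of curves $\Mov_1(X)$ and a closed point $x\in X$ the Seshadri constant
$$\sh(C;x):=\inf_L\frac{C\cdot L}{\mult_xL},$$
where $L$ runs over the effective Cartier divisors containing $x$. Write $\sh(C):=\inf_{x\in X}\sh(C;x)$.

Fulger's analogue of Seshadri's ampleness criterion \cite[Theorem A]{Ful21} says that $C$ is interior to $\Mov_1(X)$ if and only if $\sh(C)>0$. It is proved by contradiction, and does not say how far $C$ is from the boundary. We measure that distance as follows.

\begin{defn}
For $C\in\Mov_1(X)$ put
$\delta(C):=\max\bigl\{t\ \big|\ C-tH^{n-1}\in\Mov_1(X)\bigr\}$.
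\end{defn}

\noindent The criterion then reads $\sh(C)>0\Leftrightarrow\delta(C)>0$. This paper compares the two numbers.

\subsection{Examples}

\begin{ex}[Polyhedral cones]
If the pseudo-effective cone $\Eff^1(X)$ is spanned by finitely many effective Cartier divisors $L_i$, then $\delta(C)\geq\sh(C)/\max_i\deg L_i$.
\end{ex}

\begin{ex}[Quotients of the polydisc, Example \ref{ex:complex}]
In general there is no linear comparison. A suitable compact quotient of the $n$-dimensional polydisc carries interior classes $C$ of degree one with $\sh(C)\to 0$ and $\delta(C)=O(\sh(C)^n)$.
\end{ex}

\subsection{The main results}
Both invariants are homogeneous, so we normalize by $C\cdot H=1$. The letter $e$ denotes the base of the natural logarithm.

\begin{thrma}[Effective Seshadri criterion]
Let $C\in\Mov_1(X)$ with $C\cdot H=1$. Then
$$\frac{\sh(C)^{n+1}}{e\,d}\ \leq\ \delta(C)\ \leq\ \sh(C).$$
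More precisely, $\delta(C)\geq\sh(C)\,\sh(C;x_0)^n/(ed)$ for every $x_0\in X$. If $X$ is smooth and the characteristic is zero, then $d$ may be replaced by $C\cdot K_X+n+2$.
\end{thrma}

The proof does not rely on the qualitative criterion, and it uses no Zariski decompositions, resolutions or alterations. Its main point is that every reduced divisor $D$ with no component in $\Sing X$ moves once we add the fixed divisor $(d-1)H$. This produces a volume that grows linearly with $\deg D$.

The same estimate describes where the Seshadri constants vanish. On a singular variety $C$ cannot be intersected with an arbitrary prime divisor $D$, so we put
$$\sh(C;D):=\inf_L\frac{C\cdot L}{\ord_DL},$$
where $L$ runs over the effective Cartier divisors containing $D$. This equals $C\cdot D$ when $X$ is normal and $\mathbb Q$-factorial. Call $D$ \emph{null} if $\sh(C;D)=0$, and let $\Null(C)$ be the union of the null divisors.

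\begin{thrmb}[The null locus on any projective variety]
Let $C\in\Mov_1(X)$ with $C\cdot H=1$, and suppose that $\sh_0:=\sh(C;x_0)>0$ for some $x_0\in X$.
\begin{enumerate}[i)]
\item There are only finitely many null divisors, and $\deg\Null(C)\leq e\,(d-1)\,\sh_0^{-n}$.
\item The infimum $\lambda$ of the nonzero numbers $\sh(C;D)$ is positive. We have $\sh(C;x)=0$ for $x\in\Null(C)$, and $\sh(C;x)\geq\lambda\sh_0^n/(ed)$ for all other $x\in X$.
\end{enumerate}
In particular, a movable class is interior to $\Mov_1(X)$ as soon as its Seshadri constant at each point is positive. No uniform bound has to be assumed.
\end{thrmb}

The exponents in both theorems are the best possible. We write $a\asymp b$ if $a/b$ lies between two positive constants that depend only on $n$.

\begin{thrmc}[Sharpness]
Let $n\geq 2$.
\begin{enumerate}[i)]
\item There is an integer $d$ with the following property. For infinitely many primes $p$, some smooth projective $n$-fold of degree $d$ over $\overline{\mathbb F}_p$ carries movable classes $C_p$ and $C'_p$ of degree one with
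\begin{gather*}
\sh(C_p)\asymp p^{-1/n},\qquad \delta(C_p)\asymp p^{-(n+1)/n},\\
\deg\Null(C'_p)\asymp p,\qquad \sh(C'_p;x)\asymp p^{-1/n}\quad\text{for all }x\notin\Null(C'_p).
\end{gather*}
\item For every $m\geq 1$, some smooth complex projective $n$-fold with $H=3K_X$ very ample carries a movable class $C_m$ of degree one with $\sh(C_m)\asymp m^{-1}$ and $\delta(C_m)\asymp m^{-(n+1)}$.
\end{enumerate}
\end{thrmc}

By i), neither the exponent $n+1$ in Theorem A nor the exponent $n$ in Theorem B.i) can be lowered, even if the constants are replaced by arbitrary functions of $n$ and $d$. By ii), the exponent $n+1$ is also optimal over $\mathbb C$ in the form of Theorem A that involves $K_X$.

The variety changes in both series of examples. If the constant may depend on $X$ in an arbitrary way, we only show that the best exponent valid for all $n$-folds lies between $n$ and $n+1$; see Example \ref{ex:complex} and Remark \ref{rmk:bn}. We do not claim that the constant $ed$ is optimal.

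\subsection{Relations with earlier work}
For smooth $X$, the finiteness of the set of null divisors and the equality $\Null(C)=\{x\mid\sh(C;x)=0\}$ are \cite[Theorem B]{Ful21}. For complex projective manifolds, this description and the qualitative criterion are also in \cite{MX17}, where they are derived from the structure theory of Lehmann and Xiao \cite{LX19}. We know of no earlier lower bound for $\delta(C)$ in terms of $\sh(C)$, and of no earlier bound for the degree of $\Null(C)$.

Several of our tools are borrowed. Corollary \ref{cor:vol} is in \cite{Ful21,MX17} for smooth points. Lemma \ref{lem:pole} is an application of classical adjunction and duality; on a smooth surface it reflects the familiar linear lower bound for $D^2$ in terms of $\deg D$. The method of differentiating the equation of a divisor in Section \ref{s:bounds} comes from \cite{EKL95,ELN96}.

The varieties in Theorem C.i) are reductions of a quaternionic Shimura variety at inert primes. The negative divisors on them are the Goren--Oort divisors of \cite{GO00,TX16}. The idea of using such reductions to make positivity fail modulo $p$ goes back to Ekedahl and Shepherd-Barron (see \cite{SB98}); see also \cite{Yan23} and \cite[\S4]{CKT24}. What we add to these examples is a lower bound of the correct order for Seshadri constants, valid at every point and uniform in $p$.

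\subsection{Organization}
Section \ref{s:back} fixes notation. Section \ref{s:move} contains the volume estimate, from which Sections \ref{s:crit} and \ref{s:null} deduce Theorems A and B. Section \ref{s:bounds} proves the lower bound just mentioned, and Section \ref{s:sharp} proves Theorem C. Section \ref{s:dual} carries Theorems A and B over to nef dual classes.

\section{Notation and background}\label{s:back}

Varieties are reduced and irreducible. A \emph{divisorial cycle} is an $(n-1)$-cycle $G=\sum_D(\ord_DG)\,D$. Degree and multiplicity are extended linearly to cycles. For a Cartier divisor, $\ord_D$, $\deg$ and $\mult_x$ refer to the associated cycle. If $G$ is effective, then
\begin{equation}\label{eq:bezout}
\mult_xG\leq\deg G\quad\text{for all }x\in X,\qquad \ord_DG\leq\mult_xG\quad\text{for all }x\in D.
\end{equation}
An \emph{effective $\mathbb Q$-Cartier divisor} is a positive rational multiple of an effective Cartier divisor.

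The cone $\Mov_1(X)$ is dual to $\Eff^1(X)$ by \cite{BDPP13}; see \cite[Theorem 2.22]{FL17b} for arbitrary characteristic. Hence
\begin{equation}\label{eq:delta}
\delta(C)=\inf_L\frac{C\cdot L}{\deg L},
\end{equation}
where $L$ runs over the nonzero effective Cartier divisors. The degree is positive on $\Eff^1(X)\setminus\{0\}$ by \cite[Theorem 1.4]{FL17a}. So $H^{n-1}$ is interior to $\Mov_1(X)$, and $C$ is interior exactly when $\delta(C)>0$. It also follows that the pseudo-effective classes of degree one form a compact set, so that $\delta$ is Lipschitz.

We need the usual count of conditions at possibly singular points.

\begin{lem}\label{lem:count}
Let $Z$ be a divisorial cycle with integer coefficients. Let $W\subset K(X)$ be a finite dimensional vector space such that $Z_w:=Z+\dv(w)$ is effective for all $w\in W\setminus\{0\}$. If $\dim W>\binom{n+s-1}{n}$, then for every $x\in X$ some $Z_w$ has multiplicity at least $s$ at $x$.
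\end{lem}

\begin{proof}
At a smooth point, multiplicity at least $s$ imposes at most $\binom{n+s-1}n$ linear conditions on $w$. It therefore suffices to show that
$$I:=\bigl\{([w],y)\ \big|\ \mult_yZ_w\geq s\bigr\}$$
is closed in the product of $X$ with the projective space of lines in $W$. Indeed the image of $I$ in $X$ is then closed and dense.

Embed $X$ by $H$, and let $f:X\to\mathbb P^n$ be a finite linear projection. For an effective divisorial cycle $G$ we have $\mult_{f(y)}f_*G\geq\mult_yG$ by \cite[Lemma 2.3]{Ful21}. Equality holds for general $f$. To see this, note that the cone over $\Supp G$ with vertex $y$ has dimension at most $n$, so a general center of projection misses it. Then no other point of $\Supp G$ maps to $f(y)$, and on each component of $G$ through $y$ the ideal generated by $\mathfrak m_{f(y)}$ is a reduction of $\mathfrak m_y$. The projection formula for multiplicities \cite[\S4.3]{Fu84} gives the equality.

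Thus $I$ is the intersection, over all $f$, of the loci where $\mult_{f(y)}f_*Z_w\geq s$. Each of these is closed. Indeed $f_*Z_w=f_*Z+\dv(\mathrm{Nm}\,w)$ by \cite[Proposition 1.4]{Fu84}, and the norm is a homogeneous polynomial function of $w$.
\end{proof}

\begin{cor}\label{cor:vol}
If $C\in\Mov_1(X)$ and $L$ is a big Cartier divisor, then $\sh(C;x)\vol(L)^{1/n}\leq C\cdot L$ for every $x\in X$.
\end{cor}

\begin{proof}
Let $0<t<\vol(L)^{1/n}$. By the lemma, for a suitable large $m$ some member of $|mL|$ has multiplicity at least $mt$ at $x$. Hence $\sh(C;x)\,t\leq C\cdot L$.
\end{proof}

\section{Moving a divisor}\label{s:move}

Put $A:=(d-1)H$. If $X$ is smooth and the characteristic is zero, we also allow the choice $A:=K_X+(n+1)H$. In both cases $A$ is base point free; in the second case this follows from Kodaira vanishing and Castelnuovo--Mumford regularity. Let $X^\nu\to X$ be the normalization. We identify a prime divisor not contained in $\Sing X$ with its strict transform on $X^\nu$, and we omit the pullback of Cartier divisors from the notation.

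\begin{lem}\label{lem:pole}
Let $D\neq 0$ be a reduced divisorial cycle with no component in $\Sing X$. Then $\mathcal O_{X^\nu}(A)$ has a rational section with a simple pole along every component of $D$ and no other poles.
\end{lem}

\begin{proof}
Suppose first that $A=(d-1)H$. Embed $X$ by $H$ in a projective space of dimension at least $n+1$. On each component of $D$ choose a point $x_i$ that is smooth on $X$. The cone over $X$ with vertex $x_i$ has dimension at most $n+1$, and it contains $X$ and the embedded tangent space at $x_i$. Project from a linear space of codimension $n+2$ that misses these cones. We get a finite morphism $f:X\to Y$ onto a hypersurface $Y\subset\mathbb P^{n+1}$, whose scheme-theoretic fiber over $f(x_i)$ is the reduced point $x_i$. So $f$ is an isomorphism over a neighborhood of each $f(x_i)$. In particular $\deg Y=d$, and $\omega_Y(n+1)=\mathcal O_Y(d-1)$ pulls back to $\mathcal O_X(A)$. Since $Y$ is a hypersurface of dimension $n\geq2$,
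\begin{equation}\label{eq:van}
H^1\bigl(Y,\omega_Y(n+1)\bigr)=0.
\end{equation}
If $A=K_X+(n+1)H$, take $Y=X$ and $f=\mathrm{id}$ instead. Then \eqref{eq:van} is Kodaira vanishing.

Let $D':=f(D)$ with its reduced structure, and let $\mathcal I$ be its ideal sheaf in $Y$. Dualizing $0\to\mathcal I\to\mathcal O_Y\to\mathcal O_{D'}\to0$ gives
$$0\to\omega_Y\to\mathcal Hom(\mathcal I,\omega_Y)\to\omega_{D'}\to 0,$$
where $\omega_{D'}=\mathcal Ext^1(\mathcal O_{D'},\omega_Y)$ is the dualizing sheaf. A general linear projection $g:D'\to\mathbb P^{n-1}$ is finite, and \'etale at every generic point. By duality for $g$,
$$H^0\bigl(D',\omega_{D'}(n)\bigr)=\mathrm{Hom}\bigl(g_*\mathcal O_{D'},\mathcal O_{\mathbb P^{n-1}}\bigr).$$
The trace is an element of this space that is nonzero at every generic point of $D'$. Multiply it by a general linear form, and use \eqref{eq:van} to lift the product to $\varphi\in\mathrm{Hom}(\mathcal I,\omega_Y(n+1))$.

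Then $\varphi$ is a rational section of $\omega_Y(n+1)$ that is regular outside $D'$ and has a simple pole along each component of $D'$. The finite map $X^\nu\to Y$ is an isomorphism over the generic points of $D'$, so the pullback of $\varphi$ is as required.
\end{proof}

For a divisorial cycle $G$, let $G^\circ$ be the part of $G$ whose components are not contained in $\Sing X$.

\begin{prop}\label{prop:sections}
Let $a$ and $u$ be positive integers, and let $G$ be a divisorial cycle with coefficients in $\{0,1,\ldots,a\}$. Then, as $m\to\infty$,
$$h^0\bigl(X^\nu,m(G^\circ+aA+uH)\bigr)\ \geq\ n\,u^{n-1}\deg G\cdot\frac{m^n}{n!}-O(m^{n-1}).$$
\end{prop}

\begin{proof}
For $1\leq j\leq ma$, let $D_j$ be the sum of the prime divisors that have coefficient at least $j$ in $mG^\circ$. Then $D_1\geq D_2\geq\ldots$ and $\sum_jD_j=mG^\circ$. For $0\leq j\leq ma$ put
$$W_j:=H^0\bigl(X^\nu,D_1+\ldots+D_j+maA+muH\bigr).$$
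This is an increasing chain of spaces of rational sections of $\mathcal O(maA+muH)$. Choose $\psi\in H^0(X,A)$ that vanishes on no component of $G^\circ$. When $D_j\neq0$, let $\varphi_j$ be the section that Lemma \ref{lem:pole} gives for $D_j$.

Suppose that $D_j\neq0$. For every form $\sigma$ of degree $mu$ on the ambient projective space,
$$\varphi_1\cdots\varphi_j\,\psi^{ma-j}\,\sigma\in W_j.$$
Along each component of $D_j$, the product $\varphi_1\cdots\varphi_j\,\psi^{ma-j}$ has a pole of order exactly $j$, while the elements of $W_{j-1}$ have poles of order at most $j-1$. So the displayed section lies in $W_{j-1}$ only if $\sigma$ vanishes on $D_j$. Hence $\dim W_j/W_{j-1}$ is at least the value at $mu$ of the Hilbert function of $D_j$, and
$$\dim W_j/W_{j-1}\geq\deg D_j\cdot\frac{(mu)^{n-1}}{(n-1)!}-O(m^{n-2}).$$
The error term is uniform in $j$, because the $D_j$ range over a finite set that does not depend on $m$. Summing over $j$, and applying asymptotic Riemann--Roch to $W_0$, we get
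$$\dim W_{ma}\geq\Bigl(\bigl((aA+uH)^n\bigr)+n\,u^{n-1}\deg G^\circ\Bigr)\frac{m^n}{n!}-O(m^{n-1}).$$

Since $A$ is nef, $((aA+uH)^n)\geq n\,u^{n-1}a\deg A$. It remains to check that $\deg(G-G^\circ)\leq a\deg A$. This is clear if $X$ is smooth. Otherwise $\deg A=d(d-1)$. A general linear curve section of $X$ is an integral curve of degree $d$, so it has at most $\binom{d-1}2$ singular points. It is singular wherever it meets $\Sing X$. Thus the divisorial part of $\Sing X$ has degree at most $\binom{d-1}2\leq d(d-1)$.
\end{proof}

\section{An effective Seshadri-type criterion}\label{s:crit}

Theorems A and B both come from the next inequality.

\begin{prop}\label{prop:key}
Let $C\in\Mov_1(X)$ with $C\cdot H=1$, and let $x_0\in X$. Let $L$ be an effective $\mathbb Q$-Cartier divisor. Let $G$ be a divisorial $\mathbb Q$-cycle with $0\leq G\leq L$, all of whose coefficients are at most a real number $a\geq0$. Then
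$$C\cdot L+a\,(C\cdot A)\ \geq\ \frac{\sh(C;x_0)^n}{e}\,\deg G.$$
\end{prop}

\begin{proof}
Denote the left hand side by $P$. We claim that for all $u>0$,
\begin{equation}\label{eq:u}
P+u\ \geq\ \sh(C;x_0)\,\bigl(n\,u^{n-1}\deg G\bigr)^{1/n}.
\end{equation}
By continuity we may assume that $a$ and $u$ are positive rational numbers. Both sides are homogeneous of degree one in $(L,G,a,u)$. So we may assume that $L$ is an effective Cartier divisor and that $G$, $a$ and $u$ are integral. On $X^\nu$ we have $L\geq G^\circ$, and normalization does not change the volume of a Cartier divisor. Proposition \ref{prop:sections} therefore gives
$$\vol(L+aA+uH)\geq n\,u^{n-1}\deg G,$$
and \eqref{eq:u} follows from Corollary \ref{cor:vol}.

Now let $P'>P$ and take $u=(n-1)P'$. The left hand side of \eqref{eq:u} is at most $nP'$. Raising to the $n$-th power yields
$$P'\geq\Bigl(1-\frac1n\Bigr)^{n-1}\sh(C;x_0)^n\deg G.$$
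Let $P'$ tend to $P$, and use $(1-\frac 1n)^{n-1}\geq\frac1e$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The inequality $\delta(C)\leq\sh(C)$ follows from \eqref{eq:bezout} and \eqref{eq:delta}. For the lower bound we may assume that $\sh:=\sh(C)>0$. Testing on a hyperplane section shows that $\sh\leq1$.

Let $L$ be an effective Cartier divisor. By \eqref{eq:bezout}, every coefficient of $L$ is at most $a:=(C\cdot L)/\sh$. Proposition \ref{prop:key} with $G=L$ gives
$$\frac{\sh(C;x_0)^n}{e}\deg L\ \leq\ (C\cdot L)\Bigl(1+\frac{C\cdot A}{\sh}\Bigr)\ \leq\ (C\cdot L)\,\frac{1+C\cdot A}{\sh}.$$
For the two choices of $A$, the number $1+C\cdot A$ equals $d$ and $C\cdot K_X+n+2$ respectively. We conclude by \eqref{eq:delta}.
\end{proof}

\begin{cor}
Let $\Sigma:=\{C\in\Mov_1(X)\mid C\cdot H=1\}$.
\begin{enumerate}[i)]
\item On $\Sigma$ we have $\delta(C)\geq\sh(C)^{2n+1}/e$. This bound depends on $X$ only through its dimension.
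\item The function $C\mapsto\sh(C)$ is H\"older continuous of exponent $\frac1{n+1}$ on all of $\Sigma$, boundary included.
\end{enumerate}
\end{cor}

\begin{proof}
Corollary \ref{cor:vol} for $L=H$ gives $\sh(C)^n\,d\leq1$. With Theorem A this proves i).

For ii), let $C\neq C'$ be in $\Sigma$. Prolong the segment from $C$ to $C'$ up to its last point $Z$ in $\Sigma$. Then $\delta(Z)=0$. The function $\sh$ is nonnegative and concave, being an infimum of nonnegative linear functions. Hence
$$\sh(C)-\sh(C')\leq\sh(Z+C-C')-\sh(Z)\leq\bigl(ed\cdot\delta(Z+C-C')\bigr)^{\frac1{n+1}}.$$
As $\delta$ is Lipschitz, $\delta(Z+C-C')=O(\|C-C'\|)$.
\end{proof}

\section{Null locus}\label{s:null}

\begin{proof}[Proof of Theorem B]
Take $A=(d-1)H$, and put $\kappa:=\sh_0^n/e$. Let $D_1,\ldots,D_r$ be distinct prime divisors. Choose effective $\mathbb Q$-Cartier divisors $L_i\geq D_i$ with $C\cdot L_i$ arbitrarily close to $\sh(C;D_i)$. Proposition \ref{prop:key} for $L=\sum L_i$, $G=\sum D_i$ and $a=1$ gives in the limit
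\begin{equation}\label{eq:sum}
\sum_{i=1}^r\sh(C;D_i)+(d-1)\ \geq\ \kappa\sum_{i=1}^r\deg D_i.
\end{equation}
Applied to null divisors, this proves i).

By \eqref{eq:sum}, only finitely many prime divisors satisfy $\sh(C;D)\leq\kappa/2$. Hence $\lambda>0$. Also $\lambda\leq1$, since a general hyperplane section is not null. If $x$ lies on a prime divisor $D$, then $\sh(C;x)\leq\sh(C;D)$ by \eqref{eq:bezout}. So the Seshadri constants vanish on $\Null(C)$.

Let $L$ be an effective Cartier divisor, and let $G$ be the cycle obtained from $L$ by deleting the null components. The coefficients of $G$ are at most $a:=(C\cdot L)/\lambda$. By Proposition \ref{prop:key},
$$\kappa\deg G\leq(C\cdot L)\Bigl(1+\frac{d-1}\lambda\Bigr)\leq(C\cdot L)\,\frac d\lambda.$$
For $x\notin\Null(C)$ we have $\mult_xL=\mult_xG\leq\deg G$. Thus $\sh(C;x)\geq\kappa\lambda/d$, which proves ii).

Finally, suppose that all the Seshadri constants of a movable class $C$ are positive. Then $C\cdot H>0$, so we may normalize, and $\Null(C)$ is empty. Hence $\sh(C)>0$ by ii), and $C$ is interior by Theorem A.
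\end{proof}

\section{Lower bounds on Seshadri constants}\label{s:bounds}

The examples require a lower bound for Seshadri constants that holds at all points and is uniform in the characteristic. In this section $R$ is a noetherian ring, $\mathcal X\to\Spec R$ is smooth and projective with connected geometric fibers of dimension $n$, and $H$ is relatively very ample. We denote by $X$ an arbitrary geometric fiber.

\begin{lem}\label{lem:diff}
There is an integer $c\geq1$, depending only on $(\mathcal X,H)$, with the following property. For every effective divisor $G$ on $X$ and every integer $s\geq1$, there is a linear series $\mathfrak d\subseteq|G+csH|$ such that
\begin{enumerate}[i)]
\item every $M\in\mathfrak d$ satisfies $\mult_yM\geq\mult_yG-s$ for all $y\in X$;
\item the base locus of $\mathfrak d$ is $\{y\mid\mult_yG>s\}$.
\end{enumerate}
\end{lem}

\begin{proof}
For a vector bundle $E$ put $E^{[j]}:=(\Sym^jE^\vee)^\vee$. We claim that for every vector bundle $E$ on $\mathcal X$ and every $i>0$ there is a positive integer $c'$ such that, on all geometric fibers,
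$$H^i\bigl(X,E^{[j]}(tH)\bigr)=0\qquad\text{for all }j\geq0\text{ and }t\geq c'(j+1).$$
We use descending induction on $i$, the case $i>n$ being trivial. Choose an exact sequence $0\to E'\to E''\to E\to0$ on $\mathcal X$ in which $E''$ is a sum of copies of $\mathcal O(-rH)$. Then $E''^{[j]}$ is a sum of copies of $\mathcal O(-rjH)$. By Serre vanishing and base change, $H^i(X,E''^{[j]}(tH))=0$ once $t-rj$ exceeds a constant. The kernel of the surjection $E''^{[j]}\to E^{[j]}$ has a filtration with quotients $E'^{[l]}\otimes E^{[j-l]}$ for $1\leq l\leq j$. These are direct summands of $(E'\oplus E)^{[j]}$. So the claim for $(E'\oplus E,\,i+1)$ implies the claim for $(E,i)$.

Choose $c'$ that works for the relative tangent bundle and all $i>0$, and put $c:=2c'+n$. Let $\mathcal P^s$ be the bundle of principal parts of order $s$ of $\mathcal O_X(G)$. The bundle of differential operators $\mathcal D^s:=\mathcal Hom(\mathcal P^s,\mathcal O_X(G))$ has a filtration with quotients $T_X^{[j]}$ for $0\leq j\leq s$. Since $cs-n\geq c'(s+1)$, the bundle $\mathcal D^s(csH)$ is $0$-regular, hence globally generated.

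Let $\mathfrak d$ be the series obtained by applying the global sections of $\mathcal D^s(csH)$ to the equation of $G$. An operator of order at most $s$ lowers the order of vanishing by at most $s$, which gives i). If $\mult_yG\leq s$, then the $s$-jet of the equation at $y$ is nonzero. By global generation, $y$ is then not a base point. Together with i) this gives ii).
\end{proof}

By Corollary \ref{cor:vol}, an ample divisor $B$ satisfies $\sh(B^{n-1};x)\leq(B^n)^{\frac{n-1}n}$. If all curves have large $B$-degree, this is the correct order of magnitude at every point.

\begin{prop}\label{prop:zero}
For every $0<\rho\leq1$ there is $\theta>0$, depending only on $(\mathcal X,H,\rho)$, with the following property. Let $B$ be a divisor on $X$ such that $B-H$ is nef and $B\cdot\Gamma\geq\rho\,(B^n)$ for all curves $\Gamma\subset X$. Then
$$\sh(B^{n-1})\geq\theta\,(B^n)^{\frac{n-1}n}.$$
\end{prop}

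\begin{proof}
The divisor $B$ is ample, and every subvariety $V$ of positive dimension satisfies
\begin{equation}\label{eq:V}
B^{\dim V}\cdot V\geq B\cdot H^{\dim V-1}\cdot V\geq\rho\,(B^n).
\end{equation}
Let $G\neq0$ be an effective divisor, and put $a:=(B^{n-1}\cdot G)/(B^n)$. Then $a\geq\rho$. For $j=1,\ldots,n$ we construct integers $1\leq s_j\leq c_ja$, with $c_j$ depending only on $(n,c,\rho)$, such that
$$\Sigma_j:=\{y\mid\mult_yG>s_j\}$$
has codimension at least $j$. Start with $s_1:=1$ and $c_1:=1/\rho$.

Suppose that $s_j$ has been constructed. Put $M:=G+cs_jH$, let $\mathfrak d\subseteq|M|$ be as in Lemma \ref{lem:diff}, and set
$$b:=\frac{B^{n-1}\cdot M}{(B^n)}\leq a+cs_j\leq(1+cc_j)\,a.$$
Let $Y$ be a general $j$-dimensional complete intersection of members of a very ample multiple of $B$. The base locus $\Sigma_j$ of $\mathfrak d$ meets $Y$ in a finite set, so $M|_Y$ is nef. The Hodge-type inequality on $Y$, which holds in any characteristic \cite[\S1.6]{Laz04}, gives $M^j\cdot B^{n-j}\leq b^j\,(B^n)$.

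Since $\Sigma_j$ has codimension at least $j$, any $j$ general members of $\mathfrak d$ intersect properly. Let $V$ be a component of $\Sigma_j$ of codimension $j$, and let $\mu$ be the multiplicity of $G$ at a general point of $V$. By Lemma \ref{lem:diff}.i) and \cite[\S12.4]{Fu84}, the coefficient of $V$ in the intersection is at least $(\mu-s_j)^j$. Therefore
\begin{equation}\label{eq:mu}
(\mu-s_j)^j\,(B^{n-j}\cdot V)\leq b^j\,(B^n).
\end{equation}
If $j<n$, then \eqref{eq:V} and \eqref{eq:mu} give $\mu\leq s_j+b/\rho$. So $s_{j+1}:=s_j+\lfloor b/\rho\rfloor$ has the required properties.

If $j=n$, then $V$ is a point, and \eqref{eq:mu} gives $\mu\leq s_n+b\,(B^n)^{1/n}$. Outside $\Sigma_n$ the multiplicity of $G$ is at most $s_n$. As $(B^n)\geq1$, we obtain for every $x\in X$
$$\mult_xG\leq(c_n+1+cc_n)\,a\,(B^n)^{\frac1n}=(c_n+1+cc_n)\,\frac{B^{n-1}\cdot G}{(B^n)^{\frac{n-1}n}}.\qedhere$$
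\end{proof}

\section{Sharpness}\label{s:sharp}

A smooth divisor with negative normal bundle lets us push a class towards the boundary of the movable cone while keeping control of its Seshadri constants.

\begin{lem}\label{lem:push}
Let $X$ be smooth, and let $C\in\Mov_1(X)$ satisfy $\sh(C)\geq\eta>0$. Let $D$ be a smooth prime divisor. Let $\gamma\in N_1(X)$ satisfy $\gamma\cdot D<0$, and $\gamma\cdot G\geq0$ for all prime divisors $G\neq D$. For $0\leq t\leq\eta$ put
$$C(t):=C+\frac{C\cdot D-t}{-\gamma\cdot D}\,\gamma.$$
Then $C(t)$ is movable and $\delta(C(t))\leq t/\deg D$. Moreover $\sh(C(t);x)=t$ for $x\in D$, and $\sh(C(t);x)\geq\eta$ for $x\notin D$.
\end{lem}

\begin{proof}
The coefficient of $\gamma$ is nonnegative, since $C\cdot D\geq\eta$. So $C(t)\cdot G\geq C\cdot G\geq\eta\mult_xG$ for all prime $G\neq D$ and all $x$. Also $C(t)\cdot D=t$, and $D$ has multiplicity one at each of its points. All the assertions follow.
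\end{proof}

\subsection{Shimura varieties at inert primes}
Let $F$ be a totally real cyclic extension of $\mathbb Q$ of degree $n$. Let $Q$ be a quaternion division algebra over $F$ that is split at all real places, with maximal order $\mathcal O_Q$. A sufficiently small congruence subgroup of the norm one units of $\mathcal O_Q$ acts freely and cocompactly on the product of $n$ upper half planes. The quotient $X_{\mathbb C}$ is a connected component of a fine moduli space of polarized abelian varieties of dimension $2n$ with $\mathcal O_Q$-action and level structure. It is defined over a number field, together with its universal family; see \cite{Mil79} and \cite[\S5]{Kot92}.

Spread this out to an abelian scheme with $\mathcal O_Q$-action over a smooth projective $\mathcal X\to\Spec R$ with connected geometric fibers. Here $R$ is the ring of integers of a large number field with finitely many primes inverted, and $\mathcal O_Q\otimes R\simeq M_2(R)^n$. The first de Rham cohomology of the abelian scheme and its Hodge subbundle decompose as
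$$\bigoplus_i\mathcal H_i^{\oplus2}\ \supset\ \bigoplus_i\omega_i^{\oplus2}.$$
The index $i$ runs over the $n$ embeddings $\mathcal O_F\to R$. Each $\mathcal H_i$ has rank two and carries the Gauss--Manin connection $\nabla$, and $\omega_i\subset\mathcal H_i$ is a line subbundle. Over $\mathbb C$, the bundle $\mathcal H_i$ is the flat bundle given by the $i$-th representation of the group in $SL_2(\mathbb R)$, and $\omega_i$ is the tautological line of the $i$-th half plane. So the following hold over $\mathbb C$, and hence on $\mathcal X$ after inverting more primes:
\begin{itemize}
\item $\det\mathcal H_i$ is trivial;
\item the Kodaira--Spencer map $T_{\mathcal X/R}\to\bigoplus_i\mathcal Hom(\omega_i,\mathcal H_i/\omega_i)$ is an isomorphism;
\item $\sum_i\omega_i$, which is half the canonical class, is relatively ample.
\end{itemize}
Let $H$ be a multiple of $\sum_i\omega_i$ such that $H$ is relatively very ample and all $H\pm\omega_i$ are relatively ample. All fibers have the same degree $d$. We make these choices once for each $n$.

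Since $F$ is cyclic, infinitely many primes $p$ are inert in $F$ and not invertible in $R$. For such $p$ let $X_p$ be a fiber of $\mathcal X$ over $\overline{\mathbb F}_p$. Frobenius permutes the homomorphisms $\mathcal O_F\to\overline{\mathbb F}_p$ cyclically. We number them by $\mathbb Z/n$ so that it acts by $i\mapsto i+1$.

Parts i) and ii) of the next lemma are standard (\cite{GO00}, \cite[\S6]{TX16}, \cite[\S2]{Yan23}), and the argument for ii) is that of van der Geer \cite{vdG99}. We include the short proofs.

\begin{lem}\label{lem:shimura}
On $X_p$ the following hold for every $i\in\mathbb Z/n$.
\begin{enumerate}[i)]
\item There is a smooth effective divisor $Z_i\equiv p\,\omega_i-\omega_{i+1}$, and $(p\,\omega_i+\omega_{i+1})|_{Z_i}\equiv0$.
\item $\omega_i^2\equiv0$.
\item Every curve $\Gamma$ satisfies $p\,\omega_i\cdot\Gamma>-\deg\Gamma$. If $\deg\Gamma\leq p$, then $\omega_i\cdot\Gamma\geq1$.
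\end{enumerate}
\end{lem}

\begin{proof}
Verschiebung induces a horizontal $\mathcal O_Q$-linear map from de Rham cohomology to its Frobenius pullback. The image is the Frobenius pullback of the Hodge bundle \cite{Oda69}. Taking components gives horizontal surjections
$$V_i:\mathcal H_{i+1}\to\omega_i^{\otimes p},$$
where the target has its canonical connection.

i). Let $Z_i$ be the zero scheme of $V_i|_{\omega_{i+1}}$. Along $Z_i$ we have $\omega_{i+1}=\ker V_i$, hence $\omega_i^{\otimes p}\simeq\mathcal H_{i+1}/\omega_{i+1}\simeq\omega_{i+1}^{-1}$. Let $y\in Z_i$, and let $\sigma$ generate $\omega_{i+1}$ near $y$. By Kodaira--Spencer there is a tangent vector $v$ at $y$ such that $\nabla_v\sigma$ is not in the fiber of $\omega_{i+1}$. Then $\nabla_v(V_i\sigma)=V_i(\nabla_v\sigma)\neq0$. So the local equation of $Z_i$ has nonzero differential at $y$, and $Z_i$ is a smooth divisor.

ii). Computing $c_2(\mathcal H_{i+1})$ from the subbundle $\omega_{i+1}$ and from the quotient $\omega_i^{\otimes p}$ gives $\omega_{i+1}^2\equiv p^2\omega_i^2$. Going once around $\mathbb Z/n$ yields $(p^{2n}-1)\,\omega_i^2\equiv0$.

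iii). Put $w_i:=\omega_i\cdot\Gamma$. Then $|w_i|<\deg\Gamma$ by the choice of $H$. By i), we have $pw_i\geq w_{i+1}$ if $\Gamma\not\subset Z_i$, and $pw_i=-w_{i+1}$ if $\Gamma\subset Z_i$. In both cases $pw_i>-\deg\Gamma$, and $w_i=0$ implies $w_{i+1}\leq0$. If $\deg\Gamma\leq p$, then all the integers $w_i$ are therefore nonnegative. If one of them vanished then all would, contradicting $H\cdot\Gamma>0$.
\end{proof}

By ii), the degree $d$ is a positive multiple of $\omega_1\cdots\omega_n$. So this product is positive. The numbers $\omega_i\cdot H^{n-1}$ and $\omega_1\cdot\omega_2\cdot H^{n-2}$ are also positive multiples of it, and they do not depend on $i$ or $p$.

\begin{proof}[Proof of Theorem C.i)]
On $X_p$ put $B:=p\,\omega_1+2H$. By Lemma \ref{lem:shimura}.iii), every curve $\Gamma$ satisfies $B\cdot\Gamma>\deg\Gamma$, and $B\cdot\Gamma\geq p$ if $\deg\Gamma\leq p$. Thus $B-H$ is nef, and $B\cdot\Gamma\geq p$ for all curves. Since $\omega_1^2\equiv0$, we have $(B^n)\asymp p$ and $B^{n-1}\cdot H\asymp p$. So Proposition \ref{prop:zero} applies with $\rho$ independent of $p$. Together with Corollary \ref{cor:vol} it gives
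$$\eta:=\sh(B^{n-1})\asymp p^{\frac{n-1}n}.$$

Next, $Z_1^2\cdot H^{n-2}=-2p\,\omega_1\cdot\omega_2\cdot H^{n-2}<0$. The components of $Z_1$ are smooth and disjoint, so one of them, say $D$, satisfies $D^2\cdot H^{n-2}<0$. Put $\gamma:=D\cdot H^{n-2}$. This class is nonnegative on all prime divisors other than $D$. By Lemma \ref{lem:shimura}.i),
$$D|_D\equiv Z_1|_D\equiv2p\,\omega_1|_D\equiv-2\,\omega_2|_D.$$
Hence the negative integer $\gamma\cdot D$ is divisible by $2p$, so that
$$\gamma\cdot D\leq-2p\qquad\text{and}\qquad\deg D=H\cdot\gamma\geq\omega_2\cdot\gamma\geq p.$$
Also $\deg D\leq\deg Z_1=O(p)$, so $\deg D\asymp p$. As $B-Z_1\equiv2H+\omega_2$ is ample,
$$B^{n-1}\cdot D\leq B^{n-1}\cdot Z_1\leq(B^n)=O(p).$$

Apply Lemma \ref{lem:push} to $C=B^{n-1}$. By the last two displays, the coefficient of $\gamma$ in $C(t)$ is $O(1)$. Therefore $C(t)\cdot H\asymp p$ for $0\leq t\leq\eta$. Let $C_p$ and $C_p'$ be the multiples of degree one of $C(\eta)$ and $C(0)$ respectively.

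Then $\sh(C_p)\asymp\eta/p\asymp p^{-1/n}$ and $\delta(C_p)\leq\sh(C_p)/p$. Theorem A gives the matching lower bound for $\delta(C_p)$. Further, $\Null(C'_p)=D$ has degree $\asymp p$, and for $x\notin D$ the constant $\sh(C'_p;x)$ is at least a fixed positive multiple of $p^{-1/n}$. Theorem B.i) gives the matching upper bound.
\end{proof}

\subsection{Examples over the complex numbers}

\begin{proof}[Proof of Theorem C.ii)]
Let $T$ be a smooth projective curve of genus two. A surjection $\pi_1(T)\to(\mathbb Z/m)^2$ defines \'etale covers $T_1,T_2\to T$ of degree $m$ such that $T':=T_1\times_TT_2$ is connected. As the preimage of the diagonal, $T'\subset T_1\times T_2$ has self-intersection $-2m^2$.

Put $X:=T_1\times T_2\times T_1^{\,n-2}$, and let $\Phi$ be the sum of the fiber classes of the $n$ projections. Then $H:=3K_X\equiv6m\,\Phi$ is very ample. A curve through a point $x$ meets one of the $n$ fibers through $x$ properly, so the divisor $\Phi$ has Seshadri constant at least one at $x$. Hence $\sh(\Phi^{n-1})\geq1$ by \cite[Lemma 7.1]{Ful21}.

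Let $D:=T'\times T_1^{\,n-2}$, and let $\gamma$ be the class of $T'\times\{\mathrm{pt}\}$. These curves cover $D$, so $\gamma$ is nonnegative on all other prime divisors. We have
$$\gamma\cdot D=-2m^2,\qquad\gamma\cdot\Phi=2m,\qquad\Phi^{n-1}\cdot D=2m\,(n-1)!,\qquad\deg D\asymp m^n.$$
Apply Lemma \ref{lem:push} with $C=\Phi^{n-1}$ and $t=\eta=1$. The coefficient of $\gamma$ is $O(1/m)$, so $C(1)\cdot H\asymp m$. Let $C_m$ be the multiple of $C(1)$ of degree one. Then $\sh(C_m)\asymp m^{-1}$ and $\delta(C_m)=O(m^{-(n+1)})$. Since $C_m\cdot K_X=\frac13$, the last assertion of Theorem A gives the matching lower bound.
\end{proof}

\begin{ex}[A fixed complex manifold]\label{ex:complex}
On the Shimura variety $X_{\mathbb C}$, every curve $\Gamma$ satisfies $\omega_1\cdot\Gamma\geq1$. To see this, specialize $\Gamma$ to an effective cycle on some $X_p$ with $p\geq\deg\Gamma$, and use Lemma \ref{lem:shimura}.iii).

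Put $B:=m\,\omega_1+H$. The intersection numbers of the $\omega_i$ are the same on all fibers, so $(B^n)\asymp m$ and $B^{n-1}\cdot H\asymp m$. Proposition \ref{prop:zero} and Corollary \ref{cor:vol} give $\sh(B^{n-1})\asymp m^{\frac{n-1}n}$. The class $\omega_1$ is nef and $B^{n-1}\cdot\omega_1=H^{n-1}\cdot\omega_1>0$, so $\delta(B^{n-1})\leq1$. The multiple $C$ of $B^{n-1}$ of degree one therefore has $\sh(C)\asymp m^{-1/n}$ and $\delta(C)=O(\sh(C)^n)$. Thus no exponent below $n$ works in Theorem A, even on this one variety.
\end{ex}

\begin{rmk}\label{rmk:bn}
On a fixed smooth surface, the difference between the exponents $2$ and $3$ is tied to the negativity of curves. Suppose that $D^2\geq-b$ for all irreducible curves $D$, where $b\geq1$. Let $C\cdot H=1$ and $\sh:=\sh(C)>0$. The class $M:=D+\frac b{\deg D}H$ is nef, so $\vol(M+uH)\geq2u\deg D$. As in Proposition \ref{prop:key}, this gives
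$$C\cdot D+\frac b{\deg D}\geq\frac{\sh^2}2\deg D.$$
Use this when $\deg D\geq2\sqrt b/\sh$, and use $C\cdot D\geq\sh$ otherwise. We get $\delta(C)\geq\sh^2/(4\sqrt b)$. So a smooth surface on which the exponent $2$ fails must contain curves of unbounded negative self-intersection.
\end{rmk}

\section{Nef dual classes}\label{s:dual}

Let $\Nef^{n-1}(X)$ be the cone dual to the effective divisorial cycles in $N_{n-1}(X)$. On a singular variety it may carry more information than $\Mov_1(X)$. For $\alpha\in\Nef^{n-1}(X)$, the constant $\sh(\alpha;x)$ of \cite[\S8]{Ful21} is the infimum of $\alpha\cdot G/\mult_xG$ over all effective divisorial cycles $G$ through $x$. Put
$$\sh(\alpha):=\inf_{x\in X}\sh(\alpha;x),\qquad\sh(\alpha;D):=\alpha\cdot D,\qquad\delta(\alpha):=\max\bigl\{t\ \big|\ \alpha-tH^{n-1}\in\Nef^{n-1}(X)\bigr\}.$$
By \cite[Corollary 3.15]{FL17a}, the class $\alpha$ is interior exactly when $\delta(\alpha)>0$. In this setting \cite[\S8]{Ful21} proves the qualitative criterion, and determines the zero locus of $\sh(\alpha;\cdot)$ away from $\Sing X$.

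\begin{thrm}
Theorems A and B hold with $\Nef^{n-1}(X)$ in place of $\Mov_1(X)$. In particular, if some Seshadri constant of $\alpha$ is positive, then $\{x\in X\mid\sh(\alpha;x)=0\}$ is the union of the finitely many prime divisors $D$ with $\alpha\cdot D=0$.
\end{thrm}

\begin{proof}
In Sections \ref{s:crit} and \ref{s:null}, let $L$ range over all effective divisorial $\mathbb Q$-cycles. Only \eqref{eq:u} needs a new justification. The sections counted in Proposition \ref{prop:sections} define divisors on $X^\nu$. Their pushforwards form a linear series of effective cycles on $X$ that are rationally equivalent to $m(G^\circ+aA+uH)$. Apply Lemma \ref{lem:count} to this series and let $m\to\infty$. We get
$$\alpha\cdot(G^\circ+aA+uH)\geq\sh(\alpha;x_0)\,\bigl(n\,u^{n-1}\deg G\bigr)^{1/n}.$$
Since $\alpha\cdot G^\circ\leq\alpha\cdot L$, this implies \eqref{eq:u}.
\end{proof}

\end{document}
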